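\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}

\title[Convex patches and conservation of mass]
{Convex patches and conservation of mass for scalar conservation laws with continuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the equation $\partial_tu+\dv f(u)=0$, in any space dimension and for any continuous flux, when the initial value is a multiple of the indicator function of a convex body. The superlevel sets of the entropy solution are convex in space-time, and they are limits of an explicit recursion. This allows us to determine the continuous fluxes for which mass is conserved. There are only two possibilities: either all nonnegative bounded integrable solutions keep their mass, or all those with compactly supported initial value vanish identically after a finite time. For $f(u)=(u^{\alpha_1},\dots,u^{\alpha_N})$ with distinct exponents, mass is conserved if and only if $\sum_i(1-\alpha_i)^+\leq1$.
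\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}
The scalar conservation law
\begin{equation}\label{eq:1.1}
\partial_tu+\dv_xf(u)=0\ \text{ on }Q=(0,\infty)\times\R^N,\qquad u(0)=u_0,
\end{equation}
is the simplest model for the nonlinear transport of a density. Its theory in several space dimensions rests on the following theorem of Kruzhkov \cite{Kr70}.

\begin{thm}\label{th:1.1}
Let $f$ be locally Lipschitz continuous and $u_0\in L^\infty(\R^N)$. Then \eqref{eq:1.1} has exactly one entropy solution $u$. If $u_0$ is integrable, then
\begin{equation}\label{eq:1.2}
\int_{\R^N}u(t)=\int_{\R^N}u_0\quad\text{for a.e. }t>0 .
\end{equation}
\end{thm}

If $f$ is merely continuous, entropy solutions still exist \cite{ABK00,Pa02}, but they may propagate with infinite speed. Kruzhkov and Panov \cite{KP91,KP94} and B\'enilan and Kruzhkov \cite{BK96} proved uniqueness under conditions on the moduli of continuity of the components $f_i$. For H\"older exponents $\alpha_i\leq 1$ the condition reads
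\begin{equation}\label{eq:1.3}
\alpha_1+\dots+\alpha_N\geq N-1 .
\end{equation}
Their cut-off argument also yields \eqref{eq:1.2}. For an arbitrary continuous flux one knows that the mass of a nonnegative solution cannot exceed its initial value, and Panov \cite{Pa19} characterized the fluxes for which integrable solutions decay in a uniformly local norm. This leaves open the question whether \eqref{eq:1.1} is a conservation law in the global sense: \emph{for which continuous fluxes does \eqref{eq:1.2} hold?} We know of no earlier characterization, and of no example in which mass is lost. The purpose of this article is to answer the question.

The answer depends on a second problem, which is of interest for smooth fluxes as well: to find the solution whose initial value consists of two constant states separated by a convex surface. For $N=1$ such problems are solved by the classical constructions with convex and concave envelopes. For $N=2$, Riemann problems have been analysed by Guckenheimer \cite{Gu75}, Wagner \cite{Wa83}, Lindquist \cite{Li86} and Zhang and Zheng \cite{ZZ89} under structural assumptions on $f$. For general $N$, Yang \cite{Ya99} treats smooth interfaces along which the normal component of the flux is uniformly of one convexity type. We need no assumption on $f$ besides continuity.

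Let $f:[0,\infty)\to\R^N$ be continuous with $f(0)=0$, and put
\[ F(u)=(u,f(u))\in\R^{1+N}.\]
Let $M>0$ and let $K\subset\R^N$ be a \emph{convex body}, i.e. a compact convex set with nonempty interior. Given a partition $\pi:\ 0=c_0<c_1<\dots<c_n=M$, define subsets of space-time by $A_{n+1}=\{0\}\times K$ and
\begin{equation}\label{eq:1.4}
A_i=\bigcap_{0\leq j<i}\Big(A_{i+1}+[0,\infty)\,\big(F(c_i)-F(c_j)\big)\Big),\qquad i=n,\dots,1 .
\end{equation}
Thus $A_i$ is the common shadow of $A_{i+1}$ when light travels in the Rankine--Hugoniot directions which join $c_i$ to the lower states. Let
\begin{equation}\label{eq:1.5}
U^\pi=c_0+\sum_{i=1}^n(c_i-c_{i-1})\one_{A_i}.
\end{equation}

\begin{thm}\label{th:1.2}
Problem \eqref{eq:1.1} with $u_0=M\one_K$ has a unique entropy solution $U$, and $U^\pi\to U$ in $L^1_{\rm loc}(\overline Q)$ as the mesh of $\pi$ tends to $0$. For $0<k<M$ the set $\{U\geq k\}$ coincides, up to a null set, with a closed convex set $K_k\subset\overline Q$.
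\end{thm}

We call
\[ \tau(K,M)=\sup\{t:\ (t,x)\in K_k\text{ for some }x\in\R^N,\ 0<k<M\}\in(0,\infty]\]
the \emph{lifetime} of the patch. It is obtained from $f$ by the geometric construction \eqref{eq:1.4}, see Remark~\ref{rem:4.5}. In the next theorem, ``solution'' means nonnegative bounded entropy solution with integrable initial value.

\begin{thm}\label{th:1.3}
For every continuous flux $f$ the four conditions below are equivalent.
\begin{itemize}
\item[(i)] Every solution satisfies \eqref{eq:1.2}.
\item[(ii)] There is a solution whose mass does not tend to $0$ as $t\to\infty$.
\item[(iii)] $\tau(K,M)=\infty$ for some $K$ and $M$.
\item[(iv)] $\tau(K,M)=\infty$ for all $K$ and $M$.
\end{itemize}
If they fail, then every solution with compactly supported initial value vanishes identically after a finite time.
\end{thm}

We call $f$ \emph{conservative} if these conditions hold. Solutions which change sign are covered by Corollary~\ref{cor:5.3}. Since the statements concern all entropy solutions, no uniqueness theorem for general data is required.

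The criterion (iii) involves a limit, and we do not reduce it to a closed formula for arbitrary $f$. However, it leads to an integral test which shows that mass can indeed be lost.

\begin{thm}\label{th:1.4}
Let $2\leq d\leq N$ and let $L:\R^N\to\R^d$ be linear. Denote by $V(k)$ the $d$-dimensional volume of the convex hull of $Lf([0,k])$. If
\begin{equation}\label{eq:1.6}
\int_0^1V(k)^{-\frac1{d-1}}\,dk<\infty ,
\end{equation}
then $f$ is not conservative.
\end{thm}

This test gives the exact thresholds in two natural scales. In particular, \eqref{eq:1.3} is optimal for the conservation of mass.

\begin{cor}\label{cor:1.5}
Let $N\geq 2$.
\begin{itemize}
\item[(a)] Let $\alpha_1,\dots,\alpha_N>0$ be distinct. The flux $(u^{\alpha_1},\dots,u^{\alpha_N})$ is conservative if and only if $\sum_i(1-\alpha_i)^+\leq1$.
\item[(b)] Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, concave and strictly increasing, with $\omega(0)=0$. All fluxes with modulus of continuity $O(\omega)$ are conservative if and only if $\int_0^1\omega(k)^{-N/(N-1)}\,dk=\infty$.
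\end{itemize}
\end{cor}

For instance, every nonnegative bounded entropy solution of
\[ \partial_tu+\partial_{x_1}u^{1/2}+\partial_{x_2}u^{1/3}=0\]
with compactly supported initial value is eventually zero on the whole plane. This is a first order counterpart of the extinction found by B\'enilan and Crandall \cite{BC81} for very fast diffusion.

Three of our tools are classical: the doubling of variables \cite{Kr70}, the polygonal approximation of the flux due to Dafermos \cite{Da72}, and the comparison with solutions lying above a small positive constant \cite{ABK00,Pa02}. What is new is the recursion \eqref{eq:1.4} and an extremal property of its jumps (Lemma~\ref{lem:3.1}). That property identifies the mass which has left a level set with a mixed volume, so that convex geometry can be applied.

Section~\ref{sec:2} collects facts on entropy inequalities and convex bodies. In Section~\ref{sec:3} we show that \eqref{eq:1.5} is an exact solution for a polygonal flux, and in Section~\ref{sec:4} we pass to the limit. Theorem~\ref{th:1.3} is proved in Section~\ref{sec:5}, and the explicit criteria in Section~\ref{sec:6}.

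\section{Entropy inequalities and convex bodies}\label{sec:2}
We write $\nabla$ for the gradient in $z=(t,x)$, $e_0=(1,0)$ for the time direction, and $|\cdot|$ for Lebesgue measure in the appropriate dimension. For $A\subset\overline Q$ let
\[ A(t)=\{x:(t,x)\in A\},\qquad A^T=A\cap\{t\leq T\}.\]
Fix $\zeta\in C_c^\infty(-2,2)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[-1,1]$, and let $\psi_R(x)=\prod_i\zeta(x_i/R)$. The letter $C$ denotes constants which may change from line to line.

\begin{defn}\label{def:2.1}
Let $0\leq u\in L^\infty(Q)$ and $0\leq u_0\in L^\infty(\R^N)$. We say that $u$ is a \emph{subsolution} with initial value $u_0$ if
\begin{equation}\label{eq:2.1}
\int_Q\big(F(u\vee k)-F(k)\big)\cdot\nabla\varphi+\int_{\R^N}(u_0-k)^+\varphi(0,\cdot)\geq0
\end{equation}
for all $k\geq0$ and $0\leq\varphi\in C_c^\infty(\R^{1+N})$. It is a \emph{supersolution} if, for the same $k$ and $\varphi$,
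\begin{equation}\label{eq:2.2}
\int_Q\big(F(k)-F(u\wedge k)\big)\cdot\nabla\varphi+\int_{\R^N}(k-u_0)^+\varphi(0,\cdot)\geq0 .
\end{equation}
An \emph{entropy solution} is a function with both properties.
\end{defn}

An entropy solution is a weak solution. Hence, for a.e. $T>0$,
\begin{equation}\label{eq:2.3}
\int u(T)\psi-\int u_0\psi=\int_0^T\!\!\int f(u)\cdot\nabla_x\psi\qquad\text{for all }\psi\in C_c^\infty(\R^N).
\end{equation}
The doubling of variables needs only the continuity of $f$. It gives the following local statements, see \cite{Kr70,BK96,Pa01}.

\begin{prop}\label{prop:2.2}
Let $u$ be a subsolution with initial value $u_0$.
\begin{itemize}
\item[(a)] If $v$ is a supersolution with initial value $v_0$, then
\[ \int_Q\big(F(u\vee v)-F(v)\big)\cdot\nabla\varphi+\int(u_0-v_0)^+\varphi(0,\cdot)\geq0\]
for all $0\leq\varphi\in C_c^\infty(\R^{1+N})$.
\item[(b)] If $v$ is a subsolution with initial value $v_0$, then $u\vee v$ is a subsolution with initial value $u_0\vee v_0$.
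\end{itemize}
\end{prop}

We need two global consequences. They are known, and we include the short proofs.

\begin{lem}\label{lem:2.3}
In Proposition~\ref{prop:2.2}(a), assume that $\{u>v\}^T$ has finite measure for every $T$. Then
\[ \int(u-v)^+(t)\leq\int(u_0-v_0)^+\quad\text{for a.e. }t>0 .\]
\end{lem}
\begin{proof}
The function $f(u\vee v)-f(v)$ is integrable on $(0,T)\times\R^N$. Use $\psi_R$ as the spatial factor of the test function and let $R\to\infty$.
\end{proof}

\begin{lem}\label{lem:2.4}
If $u$ is a subsolution and $u_0$ is integrable, then $\int u(t)\leq\int u_0$ for a.e. $t>0$.
\end{lem}
\begin{proof}
Let $m=N+1$. Integrating \eqref{eq:2.1} against $m(m-1)k^{m-2}\,dk$ we obtain $\partial_tu^m+\dv_xq(u)\leq0$ with initial value $u_0^m$, where $|q(u)|\leq Cu^{m-1}$. By Young's inequality,
\[ |q(u)\cdot\nabla_x\psi_R^m|\leq(u\psi_R)^m+C|\nabla_x\psi_R|^m .\]
Since $\int|\nabla_x\psi_R|^m\to0$ as $R\to\infty$, Gronwall's lemma gives $\int u(t)^m\leq e^t\int u_0^m$. Thus $\{u>k\}^T$ has finite measure for $k>0$. Now apply Lemma~\ref{lem:2.3} with $v=k$ and let $k\downarrow0$.
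\end{proof}

Let $A\subset\R^{1+N}$ be a convex body with outer unit normal $\nu$. Let $G$ be a nonempty compact convex set with support function $h_G$. We put
\begin{equation}\label{eq:2.4}
P(A,G)=\int_{\partial A}h_G(\nu)\,d{\mathcal H}^N=\lim_{s\downarrow0}\frac{|A+sG|-|A|}{s}.
\end{equation}
This is $N+1$ times the mixed volume of $A,\dots,A,G$. Hence $P$ is continuous for the Hausdorff metric, and it is increasing and translation invariant in each argument. It is homogeneous of degree $N$ in $A$ and additive in $G$; see \cite[Section 5.1]{Sch14}.

We also use the following standard facts on closed convex sets with nonempty interior. At ${\mathcal H}^N$-almost every boundary point the supporting hyperplane is unique. The perimeter inside a ball is at most the area of its boundary sphere. If a sequence of such sets converges locally in measure, then the limit is convex up to a null set. If that limit is a convex body, then the convergence holds in the Hausdorff metric.

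\section{Polygonal fluxes}\label{sec:3}
It is useful to allow a positive state outside $K$. So let $0\leq\eps<M$ and let $\pi:\ \eps=c_0<\dots<c_n=M$ be a partition. We define $A_i$ and $U^\pi$ by \eqref{eq:1.4} and \eqref{eq:1.5}, and we abbreviate $F_i=F(c_i)$. Let $f^\pi$ be the function which is affine on each $[c_{i-1},c_i]$ and agrees with $f$ at the nodes and outside $[\eps,M]$. Put $F^\pi(u)=(u,f^\pi(u))$.

The vectors $F_i-F_j$, $j<i$, have positive time component. By induction, the sets $A_i$ are therefore closed and convex, and $A_{n+1}\subset A_n\subset\dots\subset A_1\subset\overline Q$. If $\Lambda$ is the Lipschitz constant of $f^\pi$ on $[\eps,M]$ and $B$ is the closed unit ball, then
\[ \{x:\ x+\Lambda tB\subset K\}\subset A_n(t)\subset A_1(t)\subset K+\Lambda tB .\]
Hence $A_i^T$ is a convex body for $i\leq n$ and $T>0$, and
\begin{equation}\label{eq:3.1}
\big\|U^\pi(t)-\eps-(M-\eps)\one_K\big\|_{L^1}\to0\quad\text{as }t\downarrow0 .
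\end{equation}

Let $\Sigma=Q\cap\bigcup_{i\leq n}\partial A_i$. Call $z\in\Sigma$ \emph{regular} if each $A_i$ with $z\in\partial A_i$ has only one supporting hyperplane at $z$. Almost every point of $\Sigma$ is regular. Since the sets are nested, the indices $i$ with $z\in\partial A_i$ form an interval $a<i\leq b$, where $0\leq a<b\leq n$. At a regular point these sets have a common outer unit normal $\nu$. Moreover $z\notin A_{b+1}$, and $z$ is an interior point of $A_a$ if $a\geq1$. Thus $U^\pi$ jumps from $c_b$ to $c_a$ in the direction $\nu$.

\begin{lem}\label{lem:3.1}
At every regular point of $\Sigma$,
\[ F_a\cdot\nu=F_b\cdot\nu=\max_{0\leq j\leq b}F_j\cdot\nu .\]
\end{lem}
\begin{proof}
Write $p_j=F_j\cdot\nu$ and $S_{ij}=A_{i+1}+[0,\infty)(F_i-F_j)$.

a) Let $j<b$. Since $z\in S_{bj}\setminus A_{b+1}$, there is $s>0$ such that $z-s(F_b-F_j)\in A_{b+1}\subset A_b$. As $\nu$ is an outer normal of $A_b$ at $z$, this gives $p_b\geq p_j$.

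b) Let $a<i\leq b$. The set $A_i$ is a finite intersection, so $z\in\partial S_{ij}$ for some $j<i$. A hyperplane which supports $S_{ij}$ at $z$ also supports $A_i$, and so its outer normal is $\nu$. Since $z+F_i-F_j\in S_{ij}$, we get $p_i\leq p_j$. By induction on $i$ it follows that $p_b\leq\max_{j\leq a}p_j$.

c) Let $j<a$. If $p_a\leq p_j$, then $S_{aj}$ lies, like $A_{a+1}$, in the half-space $\{z':(z'-z)\cdot\nu\leq0\}$. This is impossible, since $z$ is an interior point of $A_a\subset S_{aj}$. Hence $p_a=\max_{j\leq a}p_j$.

By b) and c) we have $p_b\leq p_a$. Together with a) this proves the lemma.
\end{proof}

The equality in the lemma is the Rankine--Hugoniot condition, and the inequalities for $a<j<b$ are Oleinik's entropy condition. The inequalities for $j<a$ are additional information. They are responsible for parts (b) and (c) of the next proposition. For $\eps<l<M$ and $k>0$ we put
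\[ \Theta_l(s)=\begin{cases}s&\text{if }s\geq l,\\ \eps&\text{if }s<l,\end{cases}
\qquad G^\pi_k=\conv F^\pi([0,k]).\]

\begin{prop}\label{prop:3.2}
Consider the flux $f^\pi$ and the initial value $\eps+(M-\eps)\one_K$.
\begin{itemize}
\item[(a)] $U^\pi$ is an entropy solution.
\item[(b)] $\Theta_l(U^\pi)$ is a subsolution for $\eps<l<M$.
\item[(c)] If $\eps=0$, then for $1\leq i\leq n$ and a.e. $T>0$,
\[ P(A_i^T,G^\pi_{c_i})=M|K|-\int\big(U^\pi(T)-c_i\big)^+ .\]
\end{itemize}
\end{prop}
\begin{proof}
For any function $\Phi:[\eps,M]\to\R^{1+N}$ the Gauss--Green formula for the sets $A_i$ gives
\begin{equation}\label{eq:3.2}
\dv\Phi(U^\pi)=\big(\Phi(c_a)-\Phi(c_b)\big)\cdot\nu\;{\mathcal H}^N|_\Sigma\quad\text{in }Q .
\end{equation}
At a regular point let $p(s)=F^\pi(s)\cdot\nu$. By Lemma~\ref{lem:3.1},
\[ p(s)\leq p(c_a)=p(c_b)\quad\text{for all }s\in[\eps,c_b].\]
Consequently, for all $k\geq0$,
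\begin{gather*}
p(c_a\vee k)\leq p(c_b\vee k),\qquad p(c_a\wedge k)\geq p(c_b\wedge k),\\
p(\Theta_l(c_a)\vee k)\leq p(\Theta_l(c_b)\vee k).
\end{gather*}
In view of \eqref{eq:3.1} and \eqref{eq:3.2}, these inequalities prove (a) and (b).

For (c) we apply the Gauss--Green formula on $A_i^T$ to the divergence free field $F^\pi(U^\pi)$. On the lateral boundary $\Gamma=\partial A_i\cap\{0<t<T\}$ we have $a<i\leq b$. So by Lemma~\ref{lem:3.1} the inner normal trace on $\Gamma$ is $F_b\cdot\nu=h(\nu)$, where $h$ is the support function of $G^\pi_{c_i}$. Hence
\[ M|K|=\int_\Gamma h(\nu)\,d{\mathcal H}^N+\int_{A_i(T)}U^\pi(T).\]
Since $h(e_0)=c_i$ and $h(-e_0)=0$, the first integral equals $P(A_i^T,G^\pi_{c_i})-c_i|A_i(T)|$. This is the claim.
\end{proof}

\section{Continuous fluxes}\label{sec:4}
We keep $K$ and $M$ fixed and single out the properties which survive the passage to the limit.

\begin{defn}\label{def:4.1}
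Let $0\leq\eps<M$. A \emph{convex solution with background $\eps$} is an entropy solution $U:Q\to[\eps,M]$ with initial value $\eps+(M-\eps)\one_K$ such that, for all $l\in(\eps,M)$, the set $\{U\geq l\}$ is convex up to a null set and $\Theta_l(U)$ is a subsolution with the same initial value.
\end{defn}

\begin{lem}\label{lem:4.2}
Let $f_j\to f$ locally uniformly and $\eps_j\to\eps<M$. Let $U_j$ be a convex solution for $f_j$ with background $\eps_j$. Then a subsequence converges a.e. to a convex solution for $f$ with background $\eps$.
\end{lem}
\begin{proof}
By the coarea formula and the perimeter bound for convex sets, $(U_j)$ is bounded in $BV$ on bounded parts of $Q$. So a subsequence converges a.e. to a function $U$, and \eqref{eq:2.1} and \eqref{eq:2.2} pass to the limit. If $|\{U=l\}|=0$, then $\one_{\{U_j\geq l\}}\to\one_{\{U\geq l\}}$ a.e. Hence the two remaining properties hold for such $l$. They extend to the countably many other levels, since $\{U\geq l'\}\downarrow\{U\geq l\}$ as $l'\uparrow l$.
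\end{proof}

By Proposition~\ref{prop:3.2} and Lemma~\ref{lem:4.2}, convex solutions for $f$ exist for every background. They can be compared with other solutions from both sides, although the speed of propagation may be infinite.

\begin{prop}\label{prop:4.3}
Let $U$ be a convex solution with background $0$.
\begin{itemize}
\item[(a)] If $v$ is a supersolution with initial value $v_0$, then
\[ \int(U-v)^+(t)\leq\int(M\one_K-v_0)^+\quad\text{for a.e. }t>0 .\]
\item[(b)] If $u$ is a subsolution with integrable initial value $u_0$, then
\[ \int(u-U)^+(t)\leq\int(u_0-M\one_K)^+\quad\text{for a.e. }t>0 .\]
\end{itemize}
\end{prop}
\begin{proof}
(a) Since $v\geq0$, the set $\{\Theta_l(U)>v\}^T$ is contained in $\{U\geq l\}^T$. The latter has finite measure by Lemma~\ref{lem:2.4}. Apply Lemma~\ref{lem:2.3} to $\Theta_l(U)$ and $v$, and let $l\downarrow0$.

(b) For $\eps>0$ let $U_\eps$ be a convex solution with background $\eps$. The set $\{u>U_\eps\}^T\subset\{u>\eps\}^T$ has finite measure by Lemma~\ref{lem:2.4}. So Lemma~\ref{lem:2.3} gives the asserted inequality with $U_\eps$ in place of $U$. By Lemma~\ref{lem:4.2}, along a sequence $\eps\downarrow0$ the functions $U_\eps$ converge a.e. to a convex solution $\overline U$ with background $0$. By Fatou's lemma the inequality holds for $\overline U$. Finally $\overline U\leq U$, by part (a) applied to $\overline U$ and $v=U$.
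\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1.2}]
Let $U$ be a convex solution with background $0$. By Proposition~\ref{prop:4.3}, every entropy solution with initial value $M\one_K$ equals $U$. By Lemma~\ref{lem:4.2}, every sequence of partitions with mesh tending to $0$ has a subsequence along which $U^\pi$ converges a.e. to such a solution, that is, to $U$. This proves the convergence. The convexity is part of Definition~\ref{def:4.1}.
\end{proof}

Let $0<k<M$ and $T>0$. The set $\{U\geq k\}^T$ has positive measure, since otherwise \eqref{eq:2.3} would give $M\one_K\leq k$. It has finite measure by Lemma~\ref{lem:2.4}. Thus the closed convex set $K_k$ is uniquely determined, and $K_k^T$ is a convex body for every $T>0$. By compactness, $K_k(0)\neq\emptyset$. The sets $K_k$ increase as $k$ decreases. From now on we use the representative
\[ U=\int_0^M\one_{K_k}\,dk ,\]
and we put $G_k=\conv F([0,k])$. The following identity is the basis of the remaining sections.

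\begin{prop}\label{prop:4.4}
There are a set ${\mathcal T}\subset(0,\infty)$ of full measure and a set ${\mathcal K}\subset(0,M)$ with countable complement such that
\begin{equation}\label{eq:4.1}
P(K_k^T,G_k)=M|K|-\int_k^M|K_c(T)|\,dc\qquad(T\in{\mathcal T},\ k\in{\mathcal K}).
\end{equation}
\end{prop}
\begin{proof}
Choose a sequence of partitions with mesh tending to $0$ along which $U^\pi\to U$ a.e. Let ${\mathcal T}$ be the set of all $T$ such that $U^\pi(T)\to U(T)$ a.e. and Proposition~\ref{prop:3.2}(c) holds for all these partitions. Let ${\mathcal K}=\{k:|\{U=k\}|=0\}$.

Given $k\in{\mathcal K}$, let $c_i$ be the smallest node of $\pi$ with $c_i\geq k$. Then $c_i\to k$ and $A_i=\{U^\pi\geq k\}$. The sets $A_i^T$ converge locally in measure to the convex body $K_k^T$, hence in the Hausdorff metric. In particular they are uniformly bounded. Also $G^\pi_{c_i}\to G_k$. So we may pass to the limit in Proposition~\ref{prop:3.2}(c), using the continuity of $P$ on the left and dominated convergence on the right. It remains to note that $\int(U(T)-k)^+=\int_k^M|K_c(T)|\,dc$.
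\end{proof}

\begin{rem}\label{rem:4.5}
Let $\tau_k$ and $\tau_k^\pi$ be the suprema of $t$ on $K_k$ and on $\{U^\pi\geq k\}$. The Hausdorff convergence just used shows that $\tau^\pi_k\to\tau_k$ for $k\in{\mathcal K}$. Therefore
\[ \tau(K,M)=\lim_{k\downarrow0}\ \limsup_{{\rm mesh}(\pi)\to0}\tau_k^\pi .\]
The order of the limits matters. For each partition the set $A_1$ is unbounded in time, and $U^\pi$ keeps its mass.
\end{rem}

\begin{rem}\label{rem:4.6}
Theorem~\ref{th:1.2} covers two arbitrary states, $u_{\rm in}$ on $K$ and $u_{\rm out}$ outside $K$: it suffices to pass to the unknown $\pm(u-u_{\rm out})$. If $f$ is locally Lipschitz continuous, then $K$ may also be unbounded. Indeed, by the finite speed of propagation \cite{Kr70}, on a bounded part of $Q$ the solution agrees with the one for $K\cap RB$ when $R$ is large. Taking for $K$ a convex cone, we obtain the solution of the corresponding Riemann problem in every dimension.
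\end{rem}

The convexity in space-time does not extend to initial values with three states.

\begin{exam}\label{ex:4.7}
Let $N=1$, $f(u)=u^2/2$ and $u_0=\one_{[-10,1]}+\one_{[-10,0]}$. The superlevel sets of $u_0$ are intervals. The right boundary of $\{u\geq1\}$ is a shock of speed $1/2$ until it is overtaken at $t=1$. Immediately afterwards its speed is $1$. So $\{u\geq1\}$ is not convex.
\end{exam}

\section{Conservation of mass or extinction}\label{sec:5}
We first show that a patch which lives forever loses no mass at all.

\begin{prop}\label{prop:5.1}
If $\tau(K,M)=\infty$, then $\int U(T)=M|K|$ for all $T\in{\mathcal T}$.
\end{prop}
\begin{proof}
For $T\in{\mathcal T}$ let $\ell(T)=M|K|-\int U(T)$. All limits $k\to0$ are taken within ${\mathcal K}$. By \eqref{eq:4.1},
\[ \ell(T)=\lim_{k\to0}P(K_k^T,G_k)\in[0,M|K|].\]
Let $T,S,S'\in{\mathcal T}$ with $S'\geq S+T$, and consider the slab
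\[ D_k=K_k\cap\{S\leq t\leq S'\}.\]
Since the lifetime is infinite, for small $k$ the set $K_k$ contains a point $z_k$ with time coordinate $2S$. By convexity, $\frac12(K_k^T+z_k)\subset D_k$. Hence
\begin{equation}\label{eq:5.1}
P(D_k,G_k)\geq2^{-N}P(K_k^T,G_k).
\end{equation}
On the other hand, $h_{G_k}(e_0)=k$ and $h_{G_k}(-e_0)=0$. So \eqref{eq:2.4} gives
\[ P(D_k,G_k)=P(K_k^{S'},G_k)-P(K_k^S,G_k)+k|K_k(S)| .\]
The last term is at most $\int_0^k|K_c(S)|\,dc$, which tends to $0$ because $U(S)$ is integrable. Letting $k\to0$ in \eqref{eq:5.1} we obtain
\[ \ell(S')-\ell(S)\geq2^{-N}\ell(T).\]
Apply this to a sequence $S_1<S_2<\dots$ in ${\mathcal T}$ with gaps at least $T$. Since $\ell$ is bounded, it follows that $\ell(T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1.3}]
By Proposition~\ref{prop:4.3}(b), every solution with $u_0\leq M\one_K$ satisfies $u\leq U$, and so it vanishes for $t>\tau(K,M)$. This gives the last assertion. It also shows that $\tau(K,M)$ is increasing in $K$ and in $M$.

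The implications (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iv)$\Rightarrow$(iii) are obvious.

(ii)$\Rightarrow$(iii) Assume that all lifetimes are finite. Let $u$ be a solution, $M>\|u_0\|_\infty$, and let $K$ be a ball. By Proposition~\ref{prop:4.3}(b),
\[ \int u(t)\leq\int_{\R^N\setminus K}u_0\quad\text{for a.e. }t>\tau(K,M).\]
Since $K$ is arbitrary, the mass of $u$ tends to $0$ (outside a null set of times).

(iii)$\Rightarrow$(i) Let $u$ be a solution. For all sufficiently large $M\geq\|u_0\|_\infty$ and all sufficiently large balls $K$ centred at the origin we have $\tau(K,M)=\infty$. By Propositions~\ref{prop:5.1} and \ref{prop:4.3}(a), for a.e. $t$,
\[ \int u(t)\geq\int U(t)-\int(U-u)^+(t)\geq M|K|-\int_K(M-u_0)=\int_Ku_0 .\]
Let $K$ increase to $\R^N$ and use Lemma~\ref{lem:2.4}.
\end{proof}

\begin{cor}\label{cor:5.2}
If two continuous fluxes agree on some interval $[0,M]$, then both are conservative or neither is.
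\end{cor}
\begin{proof}
By Theorem~\ref{th:1.2} they have the same lifetime $\tau(K,M)$.
\end{proof}

For a flux defined on $\R$, entropy solutions of arbitrary sign are defined by \eqref{eq:2.1} and \eqref{eq:2.2} with $k\in\R$.

\begin{cor}\label{cor:5.3}
Let $f:\R\to\R^N$ be continuous with $f(0)=0$, and let $\check f(s)=-f(-s)$. All bounded entropy solutions with integrable initial value satisfy \eqref{eq:1.2} if and only if the restrictions of $f$ and $\check f$ to $[0,\infty)$ are both conservative.
\end{cor}
\begin{proof}
The condition is clearly necessary. Assume that it holds and let $u$ be such a solution. Then $v=u^+$ is a subsolution for $f$, the function $u^-$ is a subsolution for $\check f$, and $f(u)=f(u^+)-\check f(u^-)$. By \eqref{eq:2.3} and symmetry it suffices to show that, for a.e. $T$,
\[ J_R:=-\int_0^T\!\!\int f(v)\cdot\nabla_x\psi_R\to0\quad\text{as }R\to\infty\text{ through the integers}.\]

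For $k>0$ the field $F(v\vee k)-F(k)$ is integrable on $(0,T)\times\R^N$ by Lemma~\ref{lem:2.4}. So we may use $1-\psi_R$ as the spatial factor in \eqref{eq:2.1}. We obtain
\[ -\int_0^T\!\!\int f(v\vee k)\cdot\nabla_x\psi_R\geq-\int u_0^+(1-\psi_R).\]
Letting $k\downarrow 0$ we find $\liminf J_R\geq0$.

Now let $M>\|u_0\|_\infty$, let $K$ be a ball and $0<l<M$. By Proposition~\ref{prop:2.2}(b), $w=v\vee\Theta_l(U)$ is a subsolution. Since $K_l^T$ is bounded, for large $R$ we have $\psi_R=1$ on a neighbourhood of this set. Hence $J_R$ does not change if $v$ is replaced by $w$. Now \eqref{eq:2.1} with $k=0$ gives
\[ J_R\leq\int(u_0^+\vee M\one_K)-\int w(T)\psi_R\leq\int_{\R^N\setminus K}u_0^++M|K|-\int\Theta_l(U(T)).\]
Let $l\downarrow0$, use Proposition~\ref{prop:5.1}, and let $K$ increase to $\R^N$. This gives $\limsup J_R\leq0$.
\end{proof}

\section{Integral tests}\label{sec:6}
If mass is conserved, then the right-hand side of \eqref{eq:4.1} tends to $0$ with $k$. The Brunn--Minkowski inequality limits the speed at which this can happen.

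\begin{proof}[Proof of Theorem~\ref{th:1.4}]
a) We first reduce to the case $d=N$, $L={\rm Id}$. By \eqref{eq:1.6} the map $L$ is surjective. Denote by $\widetilde A_i$ and $\widetilde U$ the objects which belong to the flux $Lf$ and the convex body $LK$. By induction in \eqref{eq:1.4}, the map $(t,x)\mapsto(t,Lx)$ sends $A_i$ into $\widetilde A_i$. So Theorem~\ref{th:1.2} yields $U(t,x)\leq\widetilde U(t,Lx)$ a.e. Thus $U$ has finite lifetime if $\widetilde U$ has.

b) Let $d=N$ and $L={\rm Id}$, and assume that $f$ is conservative. We show that the integral in \eqref{eq:1.6} diverges. Let $H_k=\conv f([0,k])$, so that $V(k)=|H_k|$. Fix $K$, $M$ and $T\in{\mathcal T}$, and put
\[ a(k)=|K_k(T)|,\qquad y(k)=\int_0^ka(c)\,dc .\]
Choose $k_0\in(0,M)$ such that $K_{k_0}$ contains a point with time coordinate $2T$. Let $k\in{\mathcal K}$ with $k<k_0$, and write $A=K_k^T$. Since $\int_0^Ma=M|K|$, identity \eqref{eq:4.1} reads
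\begin{equation}\label{eq:6.1}
P(A,G_k)=y(k).
\end{equation}
Contracting $A(T)$ towards a point of $K_k$ at time $0$, and $A(t)$ towards a point of $K_k$ at time $2T$, we find
\begin{equation}\label{eq:6.2}
(t/T)^Na(k)\leq|A(t)|\leq2^Na(k)\qquad(0\leq t\leq T).
\end{equation}
In particular $a(k)>0$, and so $y>0$ on $(0,k_0]$.

Let $A'$ be the projection of $A$ onto $\R^N$. The body $A$ contains $K_{k_0}^T$. Hence it contains a segment parallel to $e_0$ whose length $\delta>0$ does not depend on $k$. The length of the chord of $A$ over $x$ is a concave function of $x\in A'$. Therefore $|A|\geq\delta|A'|/(N+1)$, and \eqref{eq:6.2} gives $|A'|\leq Ca(k)$.

Next, $\{0\}\times H_k\subset G_k+[-k,0]e_0$. Using \eqref{eq:6.1} and $ka(k)\leq y(k)$ we obtain
\begin{equation}\label{eq:6.3}
P(A,\{0\}\times H_k)\leq P(A,G_k)+k|A'|\leq Cy(k).
\end{equation}
On the other hand, the Brunn--Minkowski inequality in $\R^N$ gives
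\[ |A(t)+sH_k|\geq|A(t)|+sN|A(t)|^{\frac{N-1}N}V(k)^{\frac1N}\qquad(s>0).\]
Integrate over $t\in(0,T)$ and use \eqref{eq:2.4} and \eqref{eq:6.2}. The result is
\begin{equation}\label{eq:6.4}
P(A,\{0\}\times H_k)\geq T\,a(k)^{\frac{N-1}N}V(k)^{\frac1N}.
\end{equation}
Since $y'=a$ a.e., \eqref{eq:6.3} and \eqref{eq:6.4} imply
\[ y'(k)\,y(k)^{-\frac N{N-1}}\leq C\,V(k)^{-\frac1{N-1}}\quad\text{for a.e. }k\in(0,k_0).\]
As $y(k)\to0$ for $k\downarrow 0$, the left-hand side is not integrable near $0$. So neither is the right-hand side.
\end{proof}

In the opposite direction cut-off functions suffice. The next proposition is a variant of the arguments in \cite{KP94,BK96}.

\begin{prop}\label{prop:6.1}
Each of the following assumptions implies that $f$ is conservative.
\begin{itemize}
\item[(a)] $f_i(s)=O(s^{\alpha_i})$ as $s\downarrow0$, where $\alpha_i>0$ and $\sum_i(1-\alpha_i)^+\leq1$.
\item[(b)] $N\geq2$ and $f(s)=O(\omega(s))$ as $s\downarrow0$, where $\omega$ is as in Corollary~\ref{cor:1.5} and $\int_0^1\omega^{-N/(N-1)}=\infty$.
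\end{itemize}
\end{prop}
\begin{proof}
Let $u$ be a nonnegative entropy solution with integrable initial value. Fix $T$ such that \eqref{eq:2.3} holds and $u(T)$ is integrable. By Lemma~\ref{lem:2.4}, $u$ is integrable on $(0,T)\times\R^N$.

(a) Let $I=\{i:\alpha_i<1\}$, let $d$ be its cardinality, and put $\sigma=\sum_{i\in I}(1-\alpha_i)$. For $\eta>0$ we have
\[ |f_i(u)|\leq Cu\quad(i\notin I),\qquad |f_i(u)|\leq C\eta^{\alpha_i-1}(\eta+u)\quad(i\in I).\]
In \eqref{eq:2.3} choose $\psi(x)=\prod_i\zeta(x_i/R_i)$, where $R_i=R$ for $i\notin I$ and $R_i=\delta\eta^{\alpha_i-1}$ for $i\in I$. The modulus of the right-hand side is at most
\[ \frac CR+\frac C\delta\sum_{i\in I}\Big(R^{N-d}\delta^d\eta^{1-\sigma}+\int_0^T\!\!\int_{|x_i|\geq R_i}u\Big).\]
Let first $\eta\to0$, then $\delta\to0$, and then $R\to\infty$. The bound tends to $0$, since either $\sigma<1$, or $\sigma=1$ and $d\geq2$. The left-hand side of \eqref{eq:2.3} tends to $\int u(T)-\int u_0$.

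(b) Let $k_j$ be the mean value of $u$ over $(0,T)\times\{2^j\leq|x|_\infty<2^{j+1}\}$, $j\geq0$. Then $\sum_j2^{jN}k_j<\infty$. By \eqref{eq:2.3} and Jensen's inequality,
\[ \Big|\int(u(T)-u_0)\psi_{2^j}\Big|\leq C2^{j(N-1)}\omega(k_j).\]
Suppose that $\int u(T)\neq\int u_0$. Then there is $C_0$ such that $\omega(k_j)^{-N/(N-1)}\leq C_02^{jN}$ for large $j$. So the set where $\omega^{-N/(N-1)}>C_02^{jN}$ has measure at most $k_j$. It follows that
\[ \int_0^1\omega^{-N/(N-1)}\leq C+C\sum_j2^{jN}k_j<\infty ,\]
contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1.5}]
In both parts the condition is sufficient by Proposition~\ref{prop:6.1}. We prove that it is necessary.

(a) Assume that $\sum_i(1-\alpha_i)^+>1$. Let $L$ be the projection onto the $d$ coordinates with $\alpha_i<1$, and let $\beta$ be the sum of these exponents. Then $d\geq2$ and $\beta<d-1$. By scaling, $V(k)=V(1)k^\beta$. Moreover $V(1)>0$, since powers with distinct exponents are linearly independent. Thus \eqref{eq:1.6} holds.

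(b) Assume that $\int_0^1\omega^{-N/(N-1)}<\infty$. Let
\[ \gamma(r)=(\cos r,\cos2r,\dots,\cos Nr),\qquad f(s)=\omega(s)\gamma(\log s),\quad f(0)=0 .\]
For $0<s<s'$ the concavity of $\omega$ gives
\[ |f(s')-f(s)|\leq C\big(\omega(s')-\omega(s)\big)+C\omega(s)\min\Big\{1,\frac{s'-s}s\Big\}\leq C\omega(s'-s).\]
So $f$ has modulus of continuity $O(\omega)$. As $s$ runs through $[e^{-7}k,k]$, the point $\gamma(\log s)$ covers the whole curve $\gamma(\R)$, while $\omega(s)\geq e^{-7}\omega(k)$. Hence $\conv f([0,k])$ contains $0$ and $e^{-7}\omega(k)\gamma(\R)$. Since $\gamma(\R)$ spans $\R^N$, the volume of this hull is at least a positive multiple of $\omega(k)^N$. By Theorem~\ref{th:1.4}, $f$ is not conservative.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK00}
B.~P. Andreianov, Ph. B\'enilan and S.~N. Kruzhkov.
$L^1$-theory of scalar conservation law with continuous flux function.
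\emph{J. Funct. Anal.} 171 (2000), 15--33.

\bibitem{BC81}
Ph. B\'enilan and M.~G. Crandall.
The continuous dependence on $\varphi$ of solutions of $u_t-\Delta\varphi(u)=0$.
\emph{Indiana Univ. Math. J.} 30 (1981), 161--177.

\bibitem{BK96}
Ph. B\'enilan and S.~N. Kruzhkov.
Conservation laws with continuous flux functions.
\emph{NoDEA Nonlinear Differential Equations Appl.} 3 (1996), 395--419.

\bibitem{Da72}
C.~M. Dafermos.
Polygonal approximations of solutions of the initial value problem for a conservation law.
\emph{J. Math. Anal. Appl.} 38 (1972), 33--41.

\bibitem{Gu75}
J.~Guckenheimer.
Shocks and rarefactions in two space dimensions.
\emph{Arch. Rational Mech. Anal.} 59 (1975), 281--291.

\bibitem{Kr70}
S.~N. Kruzhkov.
First order quasilinear equations in several independent variables.
\emph{Math. USSR Sb.} 10 (1970), 217--243.

\bibitem{KP91}
S.~N. Kruzhkov and E.~Yu. Panov.
First-order conservative quasilinear laws with an infinite domain of dependence on the initial data.
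\emph{Soviet Math. Dokl.} 42 (1991), 316--321.

\bibitem{KP94}
S.~N. Kruzhkov and E.~Yu. Panov.
Osgood's type conditions for uniqueness of entropy solutions to Cauchy problem for quasilinear conservation laws of the first order.
\emph{Ann. Univ. Ferrara Sez. VII (N.S.)} 40 (1994), 31--54.

\bibitem{Li86}
W.~B. Lindquist.
The scalar Riemann problem in two spatial dimensions: piecewise smoothness of solutions and its breakdown.
\emph{SIAM J. Math. Anal.} 17 (1986), 1178--1197.

\bibitem{Pa01}
E.~Yu. Panov.
A remark on the theory of generalized entropy sub- and supersolutions of the Cauchy problem for a first-order quasilinear equation.
\emph{Differ. Equ.} 37 (2001), 272--280.

\bibitem{Pa02}
E.~Yu. Panov.
Maximum and minimum generalized entropy solutions to the Cauchy problem for a first-order quasilinear equation.
\emph{Sb. Math.} 193 (2002), 727--743.

\bibitem{Pa19}
E.~Yu. Panov.
On decay of entropy solutions to multidimensional conservation laws.
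arXiv:1904.01370.

\bibitem{Sch14}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition.
Cambridge University Press, 2014.

\bibitem{Wa83}
D.~H. Wagner.
The Riemann problem in two space dimensions for a single conservation law.
\emph{SIAM J. Math. Anal.} 14 (1983), 534--559.

\bibitem{Ya99}
X.~Yang.
Multi-dimensional Riemann problem of scalar conservation law.
\emph{Acta Math. Sci.} 19 (1999), 190--200.

\bibitem{ZZ89}
T.~Zhang and Y.~Zheng.
Two-dimensional Riemann problem for a single conservation law.
\emph{Trans. Amer. Math. Soc.} 312 (1989), 589--619.

\end{thebibliography}
\end{document}
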